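\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{problem}{Problem}
\numberwithin{equation}{section}

\newcommand{\F}{\mathcal F}
\newcommand{\Qb}{\overline{\mathbb Q}}
\newcommand{\Gm}{\mathbb G_m}

\begin{document}
\title[Polynomial first integrals in dimension three]{Polynomial first integrals in dimension three: bounds and algorithms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study Poincar\'e's problem of recognizing algebraic integrability for foliations by curves on threefolds. We give an algorithm which decides whether a polynomial vector field in three variables has two independent polynomial first integrals, provided that, on some smooth model, its singularities at infinity are non-nilpotent and avoid one resonant configuration. No bound on degree or genus is part of the input. We also decide rational integrability in the presence of a suitable invariant divisor.
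\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Poincar\'e \cite{Poi} asked how one can tell from an algebraic differential equation whether its general solution is algebraic. First integrals of a given degree can be detected by linear algebra \cite{Per}, so the task is to compute a bound on their degree. Such a bound cannot be purely numerical: in the families of Lins Neto \cite{LN} the degree of the equation and the types of its singularities are fixed, while the degree of the first integrals is unbounded.

For plane foliations there are algorithms under hypotheses on the dicritical divisors \cite{GM} and bounds in terms of the genus of the leaves \cite{PS}. An algorithm for all plane foliations over $\Qb$ has just appeared in \cite{Plane}. We know of no counterpart in dimension three, even for polynomial first integrals.

In this paper we consider a foliation by curves $\F$ on a smooth projective threefold $X$, together with a reduced divisor $D$, all defined over $\Qb$. We bound the degree of the leaves by computing their limits inside $D$.

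\subsection{Polynomial first integrals}
Call a singular point of $\F$ an {\bf isolated saddle} if its eigenvalues are proportional to $(a,b,-c)$ for positive integers $a,b,c$. The stable manifold theorem provides a smooth invariant surface germ for the eigenvalues $a,b$, and a smooth invariant curve germ for $-c$. We say that the saddle is {\bf trapped} in $D$ if both germs lie in $D$.

\begin{theorem}[= Theorem \ref{thm_regular}]\label{intro_regular}
Suppose that the singularities of $\F$ on $D$ have non-nilpotent linear part and that none of them is a trapped saddle. Then one can decide whether $\F$ has two algebraically independent first integrals which are regular on $X\setminus D$, and find them if it does.
\end{theorem}

Nothing is assumed on the singularities outside $D$, on the genus of the leaves or on the multiplicities of the fibres, and $\F$ need not preserve a volume form.

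A {\bf good model} of a polynomial vector field on $\mathbb A^3$ is a birational morphism $X\to\mathbb P^3$, with $X$ smooth and projective, such that the induced foliation and the preimage $D$ of the plane at infinity satisfy the hypotheses of Theorem \ref{intro_regular}.

\begin{corollary}[= Corollary \ref{cor_poly}]\label{intro_poly}
There is an algorithm which, given a polynomial vector field on $\mathbb A^3_{\Qb}$ admitting a good model, decides whether it has two algebraically independent polynomial first integrals. The model is not part of the input.
\end{corollary}

This falls short of a solution for all vector fields. Nilpotent singularities can be removed if $X$ is allowed to be an orbifold \cite{MP}, a setting that we do not treat. The more serious restriction concerns trapped saddles. They produce fixed components in the limits of the leaves, and our method does not bound the multiplicities of these components.

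\begin{problem}
Does Theorem \ref{intro_regular} hold when trapped saddles are allowed?
\end{problem}

\subsection{Rational first integrals and fibrations}
Call a singular point a {\bf transverse saddle} if its eigenvalues are proportional to $(a,-b,0)$ for positive integers $a,b$. Its two {\bf separatrices} are its strong stable and unstable curves.

\begin{theorem}[= Theorem \ref{thm_rational}]\label{intro_rational}
Suppose that $D\neq0$ is invariant and that
\begin{enumerate}
\item the singularities of $\F$ on $D$ have non-nilpotent linear part;
\item both separatrices of every transverse saddle on $D$ lie in $D$; and
\item $D$ does not contain the invariant surface germ of any isolated saddle.
\end{enumerate}
Then one can decide whether $\F$ is algebraically integrable.
\end{theorem}

For morphisms we need no hypothesis on the singularities.

\begin{theorem}[= Theorem \ref{thm_morphism}]\label{intro_morphism}
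From $(X,\F,D)$ and a very ample divisor $H$ one can compute an integer $N$ with the following property. If $\F$ is induced by a morphism with connected fibres onto a normal surface, and $D$ contains the preimage of a curve, then the general fibre has $H$-degree at most $N$.
\end{theorem}

\subsection{The method}
Under the hypotheses above, some limits of general leaves are unions of leaves in the components of $D$, joined to one another at transverse saddles. We have to bound three quantities: the degrees of these leaves, their number, and their multiplicities.

The first is Poincar\'e's problem on the components of $D$. These surfaces may be irrational, so we give a proof for all surfaces (Proposition \ref{prop_surface}); the case of the plane is the theorem of \cite{Plane}. Our proof uses the Hodge index theorem to show that a fibre cannot have two large parts with small intersection, a phenomenon familiar from the inequalities of Moriwaki \cite{Mor} and Zhang \cite{Zha}.

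The second asks whether finitely many correspondences between curves generate a finite equivalence relation (Proposition \ref{prop_corr}). Here we average over a monodromy group, as in the isoperimetric inequality of Coulhon and Saloff-Coste \cite{CSC}, and estimate genera of components of a fibre product, cf.\ \cite{Pak}.

The third is a torsion problem on a nodal curve, which we reach by an argument in the style of Reeb's stability theorem.

\section{Preliminaries}

Input data are defined over $\Qb\subset\mathbb C$, and geometric arguments take place over $\mathbb C$. Foliations have rank one and are saturated. We refer to \cite{Brunella} for foliations on surfaces.

\subsection{Algorithms}
We use freely that elimination, normalization, resolution of singularities, Stein factorization and spaces of sections are computable. In particular, for a given $N$ one can compute the constructible set of invariant curves of degree at most $N$. So one can decide whether the general leaf is algebraic of degree at most $N$, and if so compute the family of leaves. We need two further results.

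\begin{theorem}[\cite{Risch, Trager}]\label{thm_risch}
Let $\alpha$ be a rational $1$-form on a curve over the algebraic closure of an explicitly given finitely generated extension of $\mathbb Q$. One can decide whether $j\alpha=dg/g$ for some integer $j\geq1$ and some rational function $g$, and if so compute the least $j$ and a corresponding $g$.
\end{theorem}

\begin{theorem}[{\cite[\S5]{Lom}, see also \cite{CMSV}}]\label{thm_end}
One can compute the endomorphism ring of the Jacobian of a smooth projective curve over $\Qb$, together with its action on holomorphic $1$-forms.
\end{theorem}

\begin{lemma}\label{lem_group}
Let $\alpha\neq0$ be a rational $1$-form on a smooth projective curve $Y$ over $\Qb$. One can decide whether $\alpha$ is the pullback of an invariant form by a map $\phi\colon Y\dashrightarrow G$, where $G$ is $\Gm$ or an elliptic curve, and if so find such a map.
\end{lemma}

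\begin{proof}
If $\alpha$ has poles, they must be simple. Scale $\alpha$ so that one residue is $1$ and apply Theorem \ref{thm_risch}.

If $\alpha$ is holomorphic, let $A$ be the largest abelian subvariety of the Jacobian on which it vanishes. The map $\phi$ exists exactly when $A$ has codimension one. By Poincar\'e reducibility, $A$ is the sum of the images of the endomorphisms $\psi$ with $\psi^*\alpha=0$, so Theorem \ref{thm_end} gives $\dim A$. When $\phi$ exists it is found by exhaustive search.
\end{proof}

\subsection{Singularities of integrable foliations}
For the rest of this section, $\F$ is an algebraically integrable foliation on a smooth projective threefold $X$. The following linearization statement is of a well-known type.

\begin{lemma}\label{lem_linear}
At a singular point with non-nilpotent linear part, $\F$ is generated in suitable analytic coordinates by $\lambda_1x\partial_x+\lambda_2y\partial_y+\lambda_3z\partial_z$, where the $\lambda_i$ are integers and at most one of them is zero.
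\end{lemma}

\begin{proof}
Put a local generator $\partial$ in Poincar\'e--Dulac normal form, with semisimple part $\sum\lambda_ix_i\partial_i$. Choose a $\mathbb Q$-linear map $\ell\colon\mathbb C\to\mathbb Q$ such that $\partial_\ell=\sum\ell(\lambda_i)x_i\partial_i$ is non-zero. On each jet space, $\partial_\ell$ is a polynomial in $\partial$ without constant term. Hence it preserves every $\partial$-invariant ideal of $\widehat{\mathcal O}$ and kills every series killed by $\partial$.

Let $g/h$ be a first integral, with $g,h\in\widehat{\mathcal O}$ coprime. If $g$ or $h$ is a unit, then $\partial_\ell(g/h)=0$ by the above. Otherwise the $g-th$, $t\in\mathbb C$, are pairwise coprime non-units which generate invariant ideals. They all divide $h\partial_\ell g-g\partial_\ell h$, so again $\partial_\ell(g/h)=0$.

There are two independent first integrals and $\partial$ is saturated, so $\partial_\ell=w\partial$ with $w\in\widehat{\mathcal O}$. Comparing linear parts shows that $w$ is a unit. Thus every normal form is a unit times its linear part, and the eigenvalues are proportional to integers. Bruno's conditions A and $\omega$ therefore hold, and there is a convergent normalization \cite{Bruno}. Saturation forces two eigenvalues to be non-zero.
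\end{proof}

Such a point is thus an isolated saddle, a transverse saddle, or a {\bf node}, meaning that its non-zero $\lambda_i$ have the same sign. Near a node, every local leaf is a punctured disc. Near a transverse saddle, the local leaves with $xy\neq0$ are the annuli $x^by^a=c$, $z=c'$, where $a,b$ are taken coprime. The two separatrices are the only leaves whose closure contains a given transverse saddle.

\subsection{Limits of leaves}\label{s_limits}
Let $B$ be the normalization of the closure of the family of general leaves in the Chow variety of $X$. The normalized universal cycle $\mathcal C\to B$ has one-dimensional fibres, and $\mathcal C\to X$ is birational. Rational first integrals are the same as rational functions on $B$. We write $C_b\subset X$ for the support of the cycle corresponding to $b\in B$.

Let $\Gamma\subset B$ be an irreducible curve and $b\in\Gamma$ a very general point. A component of $C_b$ is {\bf moving} if it sweeps out a surface as $b$ varies in $\Gamma$. At least one component moves, since $B$ is finite over the Chow variety. A moving component is the closure of a leaf, and the surface it sweeps out is invariant.

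Fix a rational function $\tau$ on $B$ with a simple zero along $\Gamma$. Take a small disc transverse to $\Gamma$ at $b$, with coordinate $t=\tau$. For $t\neq0$ the corresponding cycle $C(t)$ is reduced and irreducible, and it is the closure of a leaf.

\begin{lemma}\label{lem_continue}
Let $C$ be a moving component of $C_b$, sweeping out the surface $S$, and let $p\in C$.
\begin{enumerate}
\item If $p$ is a transverse saddle, then $p$ varies with $b$ along a curve, and both separatrices at $p$ lie in moving components of $C_b$.
\item If $p$ is an isolated saddle, then its invariant surface germ lies in $S$ and its invariant curve germ lies in $C_b$.
\end{enumerate}
\end{lemma}

\begin{proof}
We use the coordinates of Lemma \ref{lem_linear}. In case (1) only two local leaves end at $p$, so $p$ varies with $b$. If $C$ contains the $x$-axis, then $S$ contains $\{y=0\}$. Since $C(t)\not\subset S$, there are points of $C(t)$ with $y\neq0$ converging to a general point of the $x$-axis. The local leaves through them accumulate on the $y$-axis. So this axis lies in $C_b$, and it moves together with $p$.

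In case (2), every leaf ending at $p$ is the $z$-axis or lies in $\{z=0\}$. As $C$ moves, $S$ contains $\{z=0\}$. The same accumulation argument puts the $z$-axis in $C_b$.
\end{proof}

\section{Maps of curves with almost uniform ramification}

Let $\Gamma$ be a smooth projective curve with multiplicities $m_b\in\mathbb N\cup\{\infty\}$, almost all equal to $1$, and set
\[
\chi=2g(\Gamma)-2+\sum_b\Big(1-\frac1{m_b}\Big).
\]
We recall two classical facts. If $\chi>0$, then $\chi\geq\frac1{42}$. If $\chi=0$, then the complement of the points with $m_b=\infty$ has a cyclic cover $G$, branched to order $m_b$ over $b$, which is $\Gm$ or an elliptic curve. The Galois group has order dividing $12$ and acts faithfully on the line spanned by an invariant form $\omega$. So $\omega^{12}$ descends to a rational $12$-differential $\eta_0$ on $\Gamma$, and $G$ is obtained by extracting a twelfth root of $\eta_0$. We call $\eta_0$ {\bf Euclidean}.

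For a finite map $\pi\colon Y\to\Gamma$ of smooth projective curves, we write $e_y$ for the ramification index at $y$. The order of $\pi^*\eta_0$ at $y$ is $12(e_y/m_{\pi(y)}-1)\geq-12$.

\begin{proposition}\label{prop_RH}
From an integer $r\geq1$ and a computable function $c\colon\mathbb N\to\mathbb N$ one can compute an integer $N$ with the following property. Let $\pi\colon Y\to\Gamma$ have degree $d$, and suppose that
\begin{enumerate}
\item $g(Y)\leq r$, and $e_y$ is constant on all but at most $r$ fibres;
\item $e_y\leq re_{y'}$ whenever $\pi(y)=\pi(y')$; and
\item if $e_y\leq M$ on a fibre, then $e_y$ is constant on that fibre outside a set of at most $c(M)$ points.
\end{enumerate}
Then either $d\leq N$, or there is a Euclidean differential $\eta_0$ on $\Gamma$ such that $\pi^*\eta_0$ has at most $N$ poles.
\end{proposition}

\begin{proof}
Let $n_b=\#\pi^{-1}(b)$. By Riemann--Hurwitz, $\sum(d-n_b)\leq2r+2d$. A ramified fibre with constant index contributes at least $d/2$ to this sum. So there are at most $s=5r+4$ branch points.

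Call $b$ deep if all indices over $b$ exceed $84s$, and set $m_b=\infty$ in this case. The number $\nu$ of points over deep points is at most $d/84$. Over any other $b$, the indices are at most $M=84sr$ by (2). Let $m_b$ be the most frequent one. Then $|n_b-d/m_b|\leq Mc(M)$ by (3). Riemann--Hurwitz reads $d\chi=2g(Y)-2+\sum(n_b-d/m_b)$, and so
\[
|d\chi-\nu|\leq C:=2r+2+sMc(M).
\]
If $\chi>0$, then $d/42\leq d/84+C$, so $d\leq84C$. If $\chi<0$, then $\chi\leq-1/M!$, so $d\leq M!\,C$. If $\chi=0$, then $\nu\leq C$, and the Euclidean differential pulls back to one with at most $\nu+sc(M)\leq2C$ poles. Take $N=M!\,C$.
\end{proof}

\section{Surfaces and correspondences}

\subsection{Foliations on surfaces}

\begin{lemma}\label{lem_hodge}
Let $f\colon S\to\Gamma$ be a morphism with connected fibres from a smooth projective surface onto a smooth curve, and let $\mathcal G$ be the induced foliation. Let $Y$ be a general hyperplane section, of degree $d$ over $\Gamma$. Let $0<A\leq f^*b$ be a divisor and put $a=A\cdot Y$. Then
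\[
a\Big(1-\frac ad\Big)^2\leq(-A^2)\,(K_{\mathcal G}\cdot Y+Y^2).
\]
\end{lemma}

\begin{proof}
Let $W$ be the normalization of $S\times_\Gamma Y$, with projections $q\colon W\to S$ and $h\colon W\to Y$. It is irreducible, and $q$ is finite of degree $d$. The diagonal of $Y$ gives a section $\sigma$ of $h$.

Near a point of $Y$, write $f=y^m$ with $y$ a submersion. If $m>1$, then $y$ is a coordinate on $Y$, as $Y$ is general. In all cases $W$ is given near $\sigma$ by $\{(p,t):y(p)=y(t)\}$. So $h$ is smooth along $\sigma$, and the normal bundle of $\sigma$ is $T_{\mathcal G}|_Y$. The class $\xi=\sigma-\frac1dq^*Y$ has degree zero on the fibres of $h$, and
\[
-\xi^2=K_{\mathcal G}\cdot Y+\frac{Y^2}d\leq K_{\mathcal G}\cdot Y+Y^2.
\]

Write $q^*A=\sum V_t$, where $V_t$ lies over $t\in Y\cap f^{-1}(b)$. The $V_t$ are disjoint Cartier divisors, and $q_*V_t=e_tA$, where $e_t$ is the ramification index of $Y\to\Gamma$. Hence $V_t^2=e_tA^2$ and $V_t\cdot q^*Y=e_ta$. Moreover $V_t\cdot\sigma$ is the local intersection number $a_t$ of $A$ and $Y$ at $t$.

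We only use the lemma, and only assert it, when $A$ is a sum of components of $f^*b$ taken with their full multiplicities. Then $a_t=e_t$ for $t\in A$. So $V=\sum_{t\in A}V_t$ satisfies
\[
V^2=aA^2,\qquad V\cdot\xi=a-\frac{a^2}d.
\]
Both $V$ and $\xi$ are orthogonal to the fibre class. The Hodge index theorem gives $(V\cdot\xi)^2\leq V^2\,\xi^2$, which is the required inequality.
\end{proof}

\begin{proposition}\label{prop_surface}
One can decide whether a foliation $\mathcal G$ on a projective surface $S$ over $\Qb$ is algebraically integrable, and if so compute the family of leaves.
\end{proposition}

\begin{proof}
It suffices either to find a first integral, or to compute a bound on the degree of the general leaf which is valid whenever $\mathcal G$ is integrable.

\medskip
{\bf Step 1}. {\it Applying Proposition \ref{prop_RH}.}

By Seidenberg's theorem we may assume that $S$ is smooth and that $\mathcal G$ has reduced singularities, say $n$ of them. Suppose that $\mathcal G$ is integrable. Then it is induced by a morphism $f\colon S\to\Gamma$ with connected fibres. At a singular point $f=x^my^{m'}$, and the ratio of the eigenvalues is $-m/m'$.

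Let $Y$ be a general hyperplane section and let $\pi=f|_Y$, of degree $d$. The curve $Y$ has $\theta=K_{\mathcal G}\cdot Y+Y^2$ tangencies with $\mathcal G$, counted with multiplicity, and they lie on smooth fibres. On the other fibres, the indices $e_y$ are the multiplicities of the components. Fibres are connected, so the ratios of these multiplicities are bounded in terms of the eigenvalues. This gives (1) and (2) of Proposition \ref{prop_RH} with a computable $r$.

Consider a fibre with multiplicities at most $M$, and let $A$ be its part of multiplicity exactly $m$. Then $-A^2=A\cdot(f^*b-A)\leq nM^2$. For all but at most one $m$ we have $A\cdot Y\leq d/2$, and then $A\cdot Y\leq4nM^2\theta$ by Lemma \ref{lem_hodge}. So (3) holds with $c(M)=4nM^3\theta+\theta$. Let $N$ be the resulting integer, and assume from now on that $d>N$.

\medskip
{\bf Step 2}. {\it Finding the differential.}

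The form $\eta=f^*\eta_0$ is a rational section of $(N_{\mathcal G}^*)^{12}$. It is flat for the Bott connection, and its polar divisor has degree at most $12N$. Sections with these two properties can be written as $\eta'/h$, where $h$ is a homogeneous form of degree $12N$ and $\eta'$ is regular. Flatness is an algebraic condition on $(\eta',h)$, so all such sections can be computed. If two of them are not proportional, their ratio is a first integral. Otherwise we have found $\eta$ up to a scalar.

\medskip
{\bf Step 3}. {\it Bounding $d$.}

Choose a smooth hyperplane section $Y'$ which meets $Z=\operatorname{Supp}\operatorname{div}\eta$ transversally at smooth points of $Z$. Let $G\to\Gamma$ be the cover attached to $\eta_0$, and let $G'\to G$ be any connected finite \'etale cover. The normalization $S'$ of $S$ in $S\times_\Gamma G'$ is irreducible, because $f$ has irreducible general fibre. A component of $f^*b$ outside $Z$ has multiplicity $m_b$, so by Abhyankar's lemma and purity $S'\to S$ is \'etale outside $Z$. The preimage of $Y'$ in $S'$ is thus smooth and ample, hence irreducible.

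Take first $G'=G$. We obtain a curve $Y''$, on which $\eta$ has a twelfth root $\alpha$, and a map $\phi\colon Y''\dashrightarrow G$ of degree $d$ by which $\alpha$ is the pullback of an invariant form. By irreducibility for all $G'$, the map $\phi$ lifts to no non-trivial cover of $G$. So $G$ is the quotient of $\mathbb C$ by the group of periods of $\alpha$.

The pair $(Y'',\alpha)$ is computable from $\eta$. Any map that Lemma \ref{lem_group} produces from it factors through $\phi$, so its degree is an upper bound for $d$.
\end{proof}

\subsection{Correspondences between curves}
A {\bf correspondence} between two smooth projective curves is an irreducible curve in their product which dominates both factors. An equivalence relation generated by finitely many correspondences is {\bf finite} if a very general class is finite. On an irreducible curve $Y$, the general classes are then the general fibres of a map $\pi\colon Y\to\Gamma$. In that case $\pi$ is computed by composing the correspondences until no new component appears.

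\begin{lemma}\label{lem_average}
Let $T_1,\dots,T_n\subset Y\times Y$ be correspondences of degree at most $t_0$ over each factor. Suppose that they generate a finite equivalence relation, with quotient $\pi\colon Y\to\Gamma$. Then $\pi$ satisfies the hypotheses of Proposition \ref{prop_RH}, with $r$ and $c$ computable from the $T_i$.
\end{lemma}

\begin{proof}
Let $T$ be a component of $Y\times_\Gamma Y$. If a point of its normalization lies over $(y,y')$, with ramification indices $\epsilon,\epsilon'$ over the two factors, then
\begin{equation}\label{eq_indices}
\epsilon e_y=\epsilon'e_{y'}=\operatorname{lcm}(e_y,e_{y'}).
\end{equation}
The general fibre of $\pi$ is connected by the $T_i$, and hence so is every fibre. By \eqref{eq_indices}, the index changes only across the finitely many ramification points of the normalizations of the $T_i$, and it changes there by a known factor. This proves (1) and (2).

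To prove (3), fix $b$ over which all indices are at most $M$. Let $\Omega$ be a nearby general fibre, of cardinality $d$, and let $\mathcal M$ be the monodromy group acting on it. Let $A\subset\Omega$ consist of the points which specialize to a point of index $m$. We bound $a=|A|$, assuming $0<a\leq d/2$. For $x,y\in\Omega$ set
\[
\rho(x,y)=\frac d{|\mathcal M|}\sum_{\gamma\in\mathcal M}\big|1_A(\gamma x)-1_A(\gamma y)\big|.
\]
This is an $\mathcal M$-invariant pseudometric. Let $t(x,y)$ be the size of the orbit of $y$ under the stabilizer of $x$.

\medskip
{\bf Claim}. {\it We have $\rho(x,y)\leq\kappa\,t(x,y)$, where $\kappa=(4g(Y)+4)M^2$.}

\begin{proof}[Proof of the Claim]
Put $t=t(x,y)$ and $g=g(Y)$. The orbit of $(x,y)$ has $dt$ elements, and corresponds to a component $T\subset Y\times_\Gamma Y$ of bidegree $(t,t)$. The number of pairs in this orbit with exactly one entry in $A$ is $t\rho(x,y)$. By \eqref{eq_indices}, each such pair specializes to a point of the normalization of $T$ which is ramified over one of the factors, and at most $M^2$ pairs specialize to the same point.

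The Hodge index theorem on $Y\times Y$ gives $T^2\leq2t^2$, so $2p_a(T)-2\leq2t^2+2t(2g-2)$. By Riemann--Hurwitz, each projection has at most $(2g+2)t^2$ ramification points. Thus $t\rho(x,y)\leq\kappa t^2$.
\end{proof}

Fix $x$. The numbers $2a-\rho(x,y)=\frac{2d}{|\mathcal M|}\sum_\gamma1_A(\gamma x)1_A(\gamma y)$ are non-negative, and their sum over $y$ is $2a^2$. Hence
\begin{equation}\label{eq_ball}
\#\{y:\rho(x,y)\leq a\}\leq2a,\qquad \max_y\rho(x,y)\geq2a-\frac{2a^2}d\geq a.
\end{equation}

By the Claim, $\rho(y,y')\leq\lambda:=\kappa t_0$ when $(y,y')$ lies on some $T_i$. Such pairs connect $\Omega$. So for $1\leq j\leq J:=\lfloor a/\lambda\rfloor-1$, the function $\rho(x,\cdot)$ takes a value in $[j\lambda,(j+1)\lambda)$. It is constant on orbits of the stabilizer of $x$, so by the Claim it takes this value at least $j$ times.

If $J\geq1$, then \eqref{eq_ball} gives $J(J+1)/2\leq2a<2\lambda(J+2)$, whence $J<8\lambda$. In all cases $a\leq10\lambda^2$. The condition $a\leq d/2$ fails for at most one $m$, so (3) holds with $c(M)=10M\lambda^2$.
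\end{proof}

\begin{proposition}\label{prop_corr}
One can decide whether finitely many correspondences between finitely many smooth projective curves over $\Qb$ generate a finite equivalence relation.
\end{proposition}

\begin{proof}
We may assume that the correspondences connect all the curves $Y_1,\dots,Y_k$. Fix a composite $P_i$ of correspondences from $Y_1$ to $Y_i$, with $P_1$ the identity. The induced relation on $Y_1$ is generated by the components of $P_j^{-1}\circ T\circ P_i$, where $T$ runs through the given correspondences from $Y_i$ to $Y_j$. It is finite exactly when the original relation is. So we may assume that there is a single curve $Y$, with correspondences $T_i$.

Compute $N$ from Lemma \ref{lem_average} and Proposition \ref{prop_RH}, and test whether the classes have at most $N$ elements. Suppose they do not. If the relation is finite, then $\eta=\pi^*\eta_0$ has polar divisor of degree at most $12N$, and its two pullbacks to each $T_i$ agree. By elimination we compute all non-zero $12$-differentials with these properties. If there are none, the relation is infinite. If two are not proportional, their ratio is constant on classes, so the relation is finite. Otherwise we have found the only candidate for $\eta$, up to a scalar.

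Let $Y'\to Y$ be the irreducible cover obtained by extracting a twelfth root $\alpha$ of $\eta$. If the relation is finite, then $\alpha$ is pulled back from $\Gm$ or an elliptic curve. By Lemma \ref{lem_group} we may thus assume given a map $\phi\colon Y'\dashrightarrow G=\mathbb C/\Lambda$ with $\alpha=\phi^*dz$.

Let $T'\subset Y'\times Y'$ run through the components of the preimages of the $T_i$ and of the diagonal. On $T'$ the two pullbacks of $\alpha$ differ by a twelfth root of unity $\zeta$. Comparing periods shows that $\zeta\Lambda$ is commensurable with $\Lambda$. After composing $\phi$ with an isogeny, found by search, we may assume that $\zeta\Lambda=\Lambda$ for all $T'$. Then $\phi\times\phi$ maps $T'$ to the graph of an automorphism $z\mapsto\zeta z+c$ of the curve $G$.

Let $\Delta$ be the group generated by these automorphisms. The map $\phi$ sends a very general class in $Y'$ onto a $\Delta$-orbit, with finite fibres. So the relation is finite if and only if $\Delta$ is. The translations in $\Delta$ form a subgroup of finite index with computable generators. It remains to test whether finitely many points of $G(\Qb)$ are torsion, which is decidable.
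\end{proof}

\section{A bound on the degree of the leaves}

We return to $(X,\F,D)$ and fix a very ample divisor $H$. We use the notation of \S\ref{s_limits}.

\begin{defn}\label{def_adm}
Suppose that $\F$ is algebraically integrable. An irreducible curve $\Gamma\subset B$ is {\bf admissible} if, for very general $b\in\Gamma$, there is a non-empty union $C'\subset D$ of moving components of $C_b$ with the following property: each singular point of $\F$ on $C'$ is either a node, or a transverse saddle with both separatrices in $C'$.
\end{defn}

\begin{theorem}\label{thm_bound}
From $(X,\F,D,H)$ one can compute an integer $N$ such that, if $\F$ is algebraically integrable and has an admissible curve, then its general leaf has $H$-degree at most $N$.
\end{theorem}

\begin{proof}
Let $\Gamma$ be admissible. We show that the cycle of $b$ is a general member of one of finitely many families which can be computed without knowing $B$. The largest degree of these families is the required bound. Whenever a test below fails, the algorithm discards the candidate being tested.

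\medskip
{\bf Step 1}. {\it The shape of the nearby leaves.}

We may shrink $C'$ so that any two of its components are joined by a chain of components meeting at transverse saddles. Remove from $C'$ small linearizing neighbourhoods of the singular points, and call the result $C^\circ$. No other component of $C_b$ meets $C^\circ$. So for small $t$, the part of $C(t)$ in a thin tubular neighbourhood of $C^\circ$ is an unramified covering of $C^\circ$.

Consider a boundary circle of this covering. At a node, it bounds a disc in the normalization of $C(t)$. At a transverse saddle, it bounds an annulus whose other boundary circle covers the other separatrix, which is again in $C'$. The covering together with these discs and annuli is open and closed in the normalization of $C(t)$, so it is all of it. In particular $C_b=C'$.

\medskip
{\bf Step 2}. {\it Computing the support.}

Apply Proposition \ref{prop_surface} to each invariant component $S$ of $D$, and keep those on which $\F$ is algebraically integrable. For each of them, compute the smooth projective curve $\Gamma_S$ parametrizing the general leaves in $S$.

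Next compute the curves $\Sigma\subset D$ whose general point is a transverse saddle. For each $\Sigma$ and each pair $S,S'$, possibly equal, consider the pairs of leaves in $\Gamma_S\times\Gamma_{S'}$ whose closures contain the same general point of $\Sigma$. Keeping the components which dominate both factors, we obtain finitely many correspondences. They form the edges of a graph whose vertices are the $\Gamma_S$. Apply Proposition \ref{prop_corr} to each connected component of this graph, and keep those for which the relation is finite.

Each component $C_i$ of $C_b$ is a general leaf of one of the surfaces $S$, which we denote by $S(i)$. By Lemma \ref{lem_continue}(1), the transverse saddles on $C_b$ are general points of curves $\Sigma$. By Step 1, the $C_i$ form exactly one class of the equivalence relation. So $C_b$ is a general member of one of finitely many computed families.

\medskip
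{\bf Step 3}. {\it Computing the ratios of the multiplicities.}

Let $m_S$ be the order of $\tau$ along $S$. Near a general point of $C_i$, the map to $B$ has the form $(y^{m_{S(i)}},z)$. So $C_i$ has multiplicity $m_{S(i)}$ in the limit of $C(t)$.

At a general point of a curve $\Sigma$ met by $C_b$, the foliation is generated by $ax\partial_x-a'y\partial_y$ for positive integers $a,a'$. The only invariant surface germs containing $\Sigma$ are $\{x=0\}$ and $\{y=0\}$. So $\tau$ is a unit times $x^{k}y^{k'}$, and since $\tau$ is a first integral, $ak=a'k'$.

The $C_i$ are connected through transverse saddles. Hence $m_S=mn_S$, where the $n_S$ are coprime positive integers determined by the eigenvalues. It remains to compute $m$.

\medskip
{\bf Step 4}. {\it A computable divisor $m_0$ of $m$.}

Choose a rational function $s$ on $X$ which is a local equation of $\sum n_SS$ at the generic points of the surfaces $S(i)$ and of the curves $\Sigma$ met by $C_b$. Then $\tau=us^m$, where $u$ is a unit at all these points. As the surfaces are invariant, $ds/s$ restricts along $\F$ to a rational $1$-form $\alpha_i$ on $C_i$, and $m\alpha_i=-du/u$.

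Let $I\subset\mathbb Z$ be the group of those $j$ for which there are rational functions $g_i$ on the normalizations of the $C_i$ such that
\begin{enumerate}
\item[(i)] $dg_i/g_i=j\alpha_i$; and
\item[(ii)] at each transverse saddle, the values on the two branches are finite, non-zero and equal.
\end{enumerate}
Taking $g_i=u^{-1}$ shows that $m\in I$.

We compute the positive generator $m_0$ of $I$, working over an algebraic closure $K$ of the function field of the family found in Step 2. Theorem \ref{thm_risch} gives the least $j_0\geq1$ satisfying (i), together with functions $g_i$ which are unique up to constants. Since $I\neq0$, they are finite and non-zero at the transverse saddles.

Form the graph with a vertex for each $C_i$ and an edge for each transverse saddle. Multiplying the ratios of the two values along cycles defines a character of its first homology with values in $K^*$. We have $jj_0\in I$ exactly when the $j$-th power of this character is trivial. So $m_0$ is $j_0$ times the order of the character, which is computable.

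\medskip
{\bf Step 5}. {\it We have $m=m_0$.}

Write $m=rm_0$, and let $g=(g_i)$ satisfy (i) and (ii) for $j=m_0$. The function $g^ru$ is constant on each $C_i$, and its values agree at the transverse saddles. We may scale $g$ so that $g^ru=1$.

Remove from $C_b$ small neighbourhoods of the nodes, and of the points where it meets components of $\operatorname{div}s$ or $\operatorname{div}\tau$ other than the $S(i)$. None of these points is a transverse saddle. By Step 1, this removes disjoint discs from the normalization of $C(t)$. So the remaining part $C(t)^*$ is connected.

Extend $g$ continuously to a neighbourhood of what remains of $C_b$. On $C(t)^*$ we have
\[
\Big(\frac{s^{m_0}}g\Big)^r=\frac{t}{g^ru}=t\,(1+o(1))
\]
uniformly as $t\to0$. Thus $s^{m_0}/(g\,t^{1/r})$ is close to an $r$-th root of unity at every point of $C(t)^*$. By connectedness it is the same root everywhere.

On the other hand, on a transversal to $C_i$ at a general point, $C(t)$ consists of all the solutions of $y^{mn_{S(i)}}=t$, $z=0$. There $s$ is a unit times $y^{n_{S(i)}}$, so every $r$-th root of unity occurs. Hence $r=1$.

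The general leaf therefore has degree $m_0\sum_in_{S(i)}\,H\cdot C_i$, and we have computed this number for each candidate family.
\end{proof}

\section{Applications}

\subsection{Regular and polynomial first integrals}

\begin{theorem}\label{thm_regular}
Suppose that the singularities of $\F$ on $D$ have non-nilpotent linear part and that none of them is a trapped saddle. Then one can decide whether $\F$ has two algebraically independent first integrals which are regular on $X\setminus D$, and find them if it does.
\end{theorem}

\begin{proof}
Suppose that such first integrals exist. Then $\F$ is algebraically integrable. One of them, viewed on $B$, has a pole along some curve $\Gamma$. Its pullback to $\mathcal C$ has a pole along every divisor dominating $\Gamma$. It is regular over $X\setminus D$, so $C_b\subset D$ for general $b\in\Gamma$.

Let $C'$ be the union of the moving components of $C_b$. By Lemma \ref{lem_continue}(2), an isolated saddle on $C'$ would be trapped. So $\Gamma$ is admissible, by Lemmas \ref{lem_linear} and \ref{lem_continue}(1).

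The algorithm computes the bound $N$ of Theorem \ref{thm_bound}, and tests whether the general leaf is algebraic of degree at most $N$. If not, the answer is negative. If so, it computes $B$ and a resolution $B'\to B$.

Since $\mathcal C\to B$ is equidimensional, every prime divisor of $X$ dominates either $B$ or a curve in $B$. Let $\Theta\subset B'$ be the union of the curves which are not dominated by a prime divisor meeting $X\setminus D$. Each of them is exceptional over $B$ or is the image of a component of $D$, so $\Theta$ is a computable divisor. The ring of first integrals regular on $X\setminus D$ is $\mathcal O(B'\setminus\Theta)$.

This ring has transcendence degree two exactly when $\Theta$ is big. That happens exactly when the intersection matrix of $\Theta$ is not negative semi-definite. Indeed, if $\Theta$ is big, then the positive part of its Zariski decomposition has positive square. Conversely, a divisor of positive square supported on $\Theta$ is big up to sign. When the test is positive, the first integrals are found by search.
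\end{proof}

\begin{corollary}\label{cor_poly}
There is an algorithm which, given a polynomial vector field on $\mathbb A^3_{\Qb}$ admitting a good model, decides whether it has two algebraically independent polynomial first integrals.
\end{corollary}

\begin{proof}
On any model $X\to\mathbb P^3$, the regular functions on $X\setminus D$ are the polynomials. Enumerate the smooth projective models. Non-nilpotency along $D$ is decidable, and the isolated saddles can be listed. The Taylor series of their invariant germs are computable, and a germ not contained in $D$ is detected at a finite order. Running these tests in parallel over all models, we eventually certify a good model, and then apply Theorem \ref{thm_regular}.
\end{proof}

\subsection{Rational first integrals}

\begin{theorem}\label{thm_rational}
Under the hypotheses of Theorem \ref{intro_rational}, one can decide whether $\F$ is algebraically integrable.
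\end{theorem}

\begin{proof}
Suppose that it is. A component of $D$ is invariant, so it dominates a curve $\Gamma\subset B$. Let $C'\neq\emptyset$ be the union of the moving components of $C_b$ contained in $D$. By hypothesis (3) and Lemma \ref{lem_continue}(2), it contains no isolated saddle. By hypothesis (2) and Lemma \ref{lem_continue}(1), it contains both separatrices of each of its transverse saddles. Its other singular points are nodes, by hypothesis (1) and Lemma \ref{lem_linear}. So $\Gamma$ is admissible, and Theorem \ref{thm_bound} reduces the question to leaves of bounded degree.
\end{proof}

\subsection{Fibrations}

\begin{theorem}\label{thm_morphism}
From $(X,\F,D,H)$ one can compute an integer $N$ with the following property. If $\F$ is induced by a morphism $f\colon X\to Z$ with connected fibres onto a normal surface, and $D$ contains the preimage of a curve $\Gamma\subset Z$, then the general fibre has $H$-degree at most $N$.
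\end{theorem}

\begin{proof}
Pass to a log resolution of $(X,D)$. Replace $D$ by its reduced preimage, and $H$ by a very ample divisor whose difference with the pullback of $H$ is ample.

Let $b\in\Gamma$ be general. By generic smoothness for the strata of $f^{-1}(\Gamma)$, near each point over $b$ we have $f=(x^k,z)$ or $f=(x^ky^{k'},z)$. So $f$ is flat there, and $Z$ is identified with $B$ near $b$. Every component of $C_b=f^{-1}(b)$ moves, and the singular points of $\F$ on it are transverse saddles with both separatrices in $C_b$. Thus $\Gamma$ is admissible, and Theorem \ref{thm_bound} applies.
\end{proof}

\end{document}
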